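\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pn}{\mathbb{P}^n}
\newcommand{\opn}{\mathcal{O}_{\mathbb{P}^n}}
\newcommand{\tpn}{\mathcal{T}_{\mathbb{P}^n}}
\newcommand{\fol}{\mathscr{F}}
\newcommand{\F}{\mathcal{T}_{\mathscr F}}
\newcommand{\singf}{\mathrm{Sing}(\mathscr{F})}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{lema}{Lemma}[section]
\newtheorem{teo}[lema]{Theorem}
\newtheorem{mthm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lema]{Remark}

\begin{document}

\title{On Split Distributions and Maximal Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Corr\^ea, Jardim and Vidal
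Martins on distributions on $\pn$ whose singular scheme has the
expected dimension: a split tangent sheaf forces this scheme to be
arithmetically Cohen--Macaulay, and the converse holds in codimension
one. Each implication is read off from the maximal minors of one
matrix. The argument is the same for every $n$, and uses no
cohomological splitting criterion and no spectral sequence.
\end{abstract}

\maketitle

\section{Introduction}

This note explains, by an elementary argument with matrices of
polynomials, why the singular scheme of a holomorphic distribution on
projective space reflects the splitting of its tangent sheaf. Here a
sheaf \emph{splits} if it is a direct sum of line bundles.

Interest in this property comes from the study of spaces of
foliations, where F. Cukierman and J. V. Pereira \cite{CP} used it to
produce irreducible components. L. Giraldo and A. J. Pan-Collantes
\cite[Thm 3.3]{GP} then found that, for codimension one foliations of
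degree greater than one on $\PP^3$, it is equivalent to the singular
scheme being an arithmetically Cohen--Macaulay (ACM) curve. The
statement in arbitrary dimension is due to M. Corr\^ea, M. Jardim and
R. Vidal Martins \cite[Thm 1]{CJV}.

\begin{mthm}\label{main}
Let $\fol$ be a codimension $k$ distribution on $\pn$ with
$\dim\singf=n-k-1$.
\begin{itemize}
\item[(i)] If the tangent sheaf $\F$ splits, then $\singf$ is ACM.
\item[(ii)] If $k=1$ and $\singf$ is ACM, then $\F$ splits.
\end{itemize}
\end{mthm}

In \cite{CJV} the sheaf $\F$ is also assumed to be locally free; we
shall not need this.

The only earlier argument for general $n$ that we know of is the one
in \cite{CJV}. It obtains (i) by chasing Bott's formula through an
Eagon--Northcott complex of sheaves. Part (ii), which is the
substantial one, is divided into three cases. For even $n$ it rests on
the splitting criterion of Kumar, Peterson and Rao \cite{KPR}. For
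$n=3$ it is quoted from \cite{GP}. For odd $n\ge5$ it combines the
criterion of Evans and Griffith, a consequence of their syzygy theorem
\cite{EG}, with a rank estimate drawn from Beilinson's spectral
sequence; on this estimate, see Remark \ref{contact}.

None of these criteria is used below, and there are no cases. For (i),
adding the radial vector field to generators of $\F$ exhibits $\singf$
as the scheme of maximal minors of a homogeneous matrix. For (ii), we
append to the Hilbert--Burch matrix of $\singf$ one column for each
coefficient of the $1$-form defining $\fol$. The Euler relation gives
a vector $(x_0,\dots,x_n,y_1,\dots,y_{p-1})$ in the kernel of the
enlarged matrix, and the entries of such a vector lie in the ideal of
maximal minors. Applied to $x_0$, this fact shows that some $y_j$ is a
unit. Applied to $y_j$, it shows that the matrix is surjective, and
the splitting follows.

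The ingredients are classical. The description of split distributions
by homogeneous vector fields is the one used in \cite{CP}, and the
Euler relation is treated as a linear syzygy of the singular ideal in
\cite{GP} and \cite{CJM}. The fact about kernels, Lemma \ref{minors},
comes from the exactness of the Buchsbaum--Rim complex \cite{BR} and
is observed in \cite[Sec. 2]{KMNP}; we include a full proof of the
case we need. Our contribution is the choice of the matrix and the two
applications of that lemma.

\section{Preliminaries}

Throughout, $n\ge2$, $S=\C[x_0,\dots,x_n]$ and $\m=(x_0,\dots,x_n)$.
A \emph{homogeneous matrix} is the matrix of a degree preserving map
of graded free $S$-modules. If $\Phi$ is such a matrix, of size
$p\times q$ with $p\le q$, then $D(\Phi)$ is the ideal generated by
its $p\times p$ minors. For a sheaf $\cL$ on $\pn$ we put
$H^i_*(\cL)=\bigoplus_t H^i(\cL(t))$. If $\cL$ splits, this vanishes
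for $0<i<n$.

\subsection{ACM schemes and determinantal ideals}\label{acm}

Let $Z\subset\pn$ be a nonempty closed subscheme and $I$ its saturated
homogeneous ideal. One calls $Z$ \emph{ACM} when $S/I$ is
Cohen--Macaulay. By the Auslander--Buchsbaum formula
\cite[Ch. 19]{Eis}, this means that the projective dimension of $S/I$
is the codimension of $Z$. So if $Z$ is ACM of codimension two, the
minimal graded free resolution of $I$ is
\begin{equation}\label{hb}
0\lra A\stackrel{H}{\lra}B\stackrel{f}{\lra}I\lra0,
\qquad \operatorname{rank}B=p,\quad \operatorname{rank}A=p-1 .
\end{equation}
The entries of the \emph{Hilbert--Burch matrix} $H$ lie in $\m$ by
minimality, and $p\ge2$ because $I$ is not principal.

The next textbook result \cite{EN}, \cite[A2.6]{Eis} is used only for
part (i). It comes from the same complex on which \cite{CJV} bases
that part.

\begin{teo}[Eagon, Northcott]\label{en}
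Let $M$ be a homogeneous $p\times q$ matrix, $p\le q$, such that
$D(M)$ is a proper ideal of height $q-p+1$. Then $S/D(M)$ is
Cohen--Macaulay.
\end{teo}

\subsection{Distributions in homogeneous coordinates}

A \emph{distribution} $\fol$ of codimension $k$, $1\le k\le n-1$, is
given by a coherent subsheaf $\F\subset\tpn$ of rank $r=n-k$ with
torsion free quotient. The inclusion induces a map
$\det\F\to\bigwedge^r\tpn\simeq\Omega^k_{\pn}(n+1)$, that is, a
twisted $k$-form $\omega$. The zero scheme of $\omega$ is the
\emph{singular scheme} $\singf$. Where $\F$ is free, it is cut out by
the $r\times r$ minors of a local matrix of $\F\to\tpn$.

We identify polynomial vector fields on $\C^{n+1}$ with elements of
$S^{n+1}$. The radial field $R=(x_0,\dots,x_n)$ gives the Euler
sequence
\begin{equation}\label{euler}
0\lra\opn\stackrel{R}{\lra}\opn(1)^{\oplus(n+1)}\lra\tpn\lra0 .
\end{equation}

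If $k=1$, then $\omega=\sum a_i\,dx_i$, where the $a_i$ are forms of a
common degree $d+1$ satisfying the Euler relation $\sum a_ix_i=0$. The
saturated ideal of $\singf$ is the saturation of $(a_0,\dots,a_n)$.
Moreover $\F$ is the kernel of $\omega:\tpn\to\opn(d+2)$, since the two
subsheaves agree generically and have torsion free quotients. View the
row $a=(a_0,\dots,a_n)$ as a map $S(-d-1)^{n+1}\to S$. By
\eqref{euler},
\begin{equation}\label{tangent}
\F(-d-2)\ \text{ is the sheaf associated to the graded module }\
(\ker a)/SR .
\end{equation}

\section{Singular schemes of split distributions}

We begin with part (i) of Theorem \ref{main}.

\begin{teo}\label{direct}
Let $\fol$ be a codimension $k$ distribution on $\pn$ with
$\dim\singf=n-k-1$. If $\F$ splits, then $\singf$ is ACM.
\end{teo}

\begin{proof}
Write $\F=\bigoplus_{i=1}^r\opn(c_i)$. Since $H^1_*(\opn)=0$, each map
$\opn(c_i)\to\tpn$ lifts through \eqref{euler} to a homogeneous vector
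field $X_i=(X_{i0},\dots,X_{in})$. Let $M$ be the $(r+1)\times(n+1)$
matrix with rows $R,X_1,\dots,X_r$.

On the chart $x_0=1$, row and column operations turn $M$ into
$$
\begin{pmatrix}1&0\\0&M'\end{pmatrix},\qquad
M'=(X_{ij}-x_jX_{i0})_{1\le i\le r,\ 1\le j\le n},
$$
and the rows of $M'$ express the generators of $\F$ in the frame
$\partial/\partial x_1,\dots,\partial/\partial x_n$. The other charts
are alike, so $D(M)$ defines the scheme $\singf$. In particular its
height is $k+1=(n+1)-(r+1)+1$. By Theorem \ref{en}, the ring $S/D(M)$
is Cohen--Macaulay, of dimension $r\ge1$. Its depth is thus positive,
so $D(M)$ is saturated, and $\singf$ is ACM.
\end{proof}

\section{Proof of Theorem \ref{main}}

Part (ii) remains. We first prove the lemma on kernels.

\begin{lema}[after Buchsbaum and Rim]\label{minors}
Let $\Phi$ be a homogeneous $p\times(p+n)$ matrix having rank $p$ at
every point of $\pn$. If $v$ is a homogeneous vector with $\Phi v=0$,
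then every entry of $v$ lies in $D(\Phi)$.
\end{lema}

\begin{proof}
The matrix defines a surjection $\cE\to\cG$ of split bundles, whose
kernel $\cK$ is a bundle of rank $n$. The dual sequence
$0\to\cG^*\to\cE^*\to\cK^*\to0$ gives the usual resolution of an
exterior power,
$$
0\lra\cL_{n-1}\lra\cdots\lra\cL_0\lra{\textstyle\bigwedge^{n-1}}\cK^*\lra0,
\qquad
\cL_i=\mathrm{Sym}^i\cG^*\otimes{\textstyle\bigwedge^{n-1-i}}\cE^* .
$$
(Locally $\cE^*=\cG^*\oplus\cK^*$, and $\cL_\bullet$ is the sum over
$j$ of $\bigwedge^{n-1-j}\cK^*$ tensored with the polynomial de Rham
complex $\mathrm{Sym}^j\cG^*\to\cdots\to\bigwedge^j\cG^*$, which is
exact for $j>0$.) Let $\cQ_i$ be the image of $\cL_i\to\cL_{i-1}$,
with $\cQ_n=0$. As every $\cL_i$ splits, there are injections
$H^1_*(\cQ_1)\hookrightarrow H^2_*(\cQ_2)\hookrightarrow\cdots
\hookrightarrow H^n_*(\cQ_n)=0$. Hence every twisted section of
$\bigwedge^{n-1}\cK^*$ lifts to $\bigwedge^{n-1}\cE^*$.

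Let $e_1,\dots,e_{p+n}\in H^0_*(\cE^*)$ be the coordinate functionals,
and let $\rho\in H^0_*(\bigwedge^p\cE^*)$ be the wedge product of the
rows of $\Phi$. Wedging with $\rho$ identifies $\bigwedge^n\cK^*$ with
a twist of $\bigwedge^{p+n}\cE^*$. Now $v$ is a twisted linear form on
$\cK^*$, and the pairing
$\cK^*\otimes\bigwedge^{n-1}\cK^*\to\bigwedge^n\cK^*$ is perfect. So
$v$ is given by wedging with a twisted section of
$\bigwedge^{n-1}\cK^*$. Lifting that section to
$\theta\in H^0_*(\bigwedge^{n-1}\cE^*)$, we get
$$
v_j\;e_1\wedge\cdots\wedge e_{p+n}=e_j\wedge\theta\wedge\rho
\qquad\text{for all } j .
$$
The coefficients of $\theta$ are polynomials and those of $\rho$ are
the maximal minors of $\Phi$. Thus $v_j\in D(\Phi)$.
\end{proof}

\begin{teo}\label{converse}
Let $\fol$ be a codimension one distribution on $\pn$ whose singular
scheme is ACM of codimension two. Then $\F$ splits.
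\end{teo}

\begin{proof}
Let $I$ be the saturation of $J=(a_0,\dots,a_n)$, with its resolution
\eqref{hb}. Since $J\subset I$, we can write $a=fC$ with
$C:S(-d-1)^{n+1}\to B$ homogeneous. Consider the $p\times(p+n)$ matrix
$$
\Phi=(\,C\mid H\,):\ S(-d-1)^{n+1}\oplus A\lra B .
$$
Its cokernel is $I/J$, whose associated sheaf is zero, so Lemma
\ref{minors} applies to $\Phi$. By \eqref{hb}, we have $au=0$ if and
only if $Cu+Hw=0$ for some $w\in A$, and $w$ is then unique. So
$(u,w)\mapsto u$ is a graded isomorphism $\ker\Phi\simeq\ker a$. Let
$v=(R,y)$ be the homogeneous vector corresponding to $R$, so that
\begin{equation}\label{relation}
CR=-Hy .
\end{equation}

The lemma gives $x_0\in D(\Phi)$. If all entries of $\Phi$ were in
$\m$, we would have $D(\Phi)\subset\m^p\subset\m^2$, which is
impossible. As $H(0)=0$, it follows that $C(0)\ne0$. The left side of
\eqref{relation} therefore has the nonzero linear part $C(0)R$. Using
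$H(0)=0$ again, we conclude that $y(0)\neq0$. Being homogeneous, some
entry $y_j$ is a nonzero constant.

The lemma also gives $y_j\in D(\Phi)$, so $D(\Phi)=S$. By Cramer's
rule $\Phi$ is a surjection of free modules, and hence $\ker\Phi$ is
projective. The functional $(u,w)\mapsto w_j/y_j$ sends $v$ to $1$, so
$Sv$ is a direct summand of $\ker\Phi$. Consequently
$$
(\ker a)/SR\simeq(\ker\Phi)/Sv
$$
is a finitely generated graded projective module, and so is graded
free. By \eqref{tangent}, $\F$ splits.
\end{proof}

Theorems \ref{direct} and \ref{converse} together are Theorem
\ref{main}.

\begin{remark}
The surjectivity of $\Phi$ says that $J=I$: under the hypotheses of
Theorem \ref{converse}, the coefficients of $\omega$ generate a
saturated ideal. For foliations on $\PP^3$, compare
\cite[Thm 3.5]{GP}.
\end{remark}

\begin{remark}\label{contact}
The nonemptiness of $\singf$ enters through the inequality $p\ge2$,
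and it is essential. For odd $n$, the contact distribution
$$
0\lra\F\lra\tpn\lra\opn(2)\lra0
$$
has no singular points, so $I=S$ and $p=1$. Here $H^0(\F(s))=0$ for
$s\le-2$, and $H^q_*(\F)\simeq H^q_*(\tpn)$ for $2\le q\le n-1$. The
only nonzero group in this range is $H^{n-1}(\F(-n-1))\simeq\C$. In
particular $\F$ does not split.

For odd $n\ge5$, this bundle of rank $n-1$ satisfies the hypotheses of
the rank estimate \cite[Lemma 4.2]{CJV}, which would give it rank at
least $n$. So that lemma, as stated in the arXiv version, needs a
further hypothesis; its proof does not consider the differentials
beyond $d_2$. We have not compared the journal version. The proof
above is independent of that lemma.
\end{remark}

\end{document}
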